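\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Least Gradient Functions without a Poincar\'e Inequality]
{\bf Least Gradient Functions in Metric Random Walk Spaces without a Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Random walk, Least gradient functions, Nonlocal $1$-Laplacian, Hahn--Banach theorem.\\
\indent 2020 {\it Mathematics Subject Classification:} 05C81, 35R02, 26A45, 49K21.}

\begin{abstract}
G\'orny and Maz\'on proved that, in a metric random walk space, the minimizers of the total variation with bounded Dirichlet data are the solutions of the nonlocal $1$-Laplace equation, provided that a $p$-Poincar\'e inequality holds for all $p>1$. We give a short proof of this theorem by one application of the Hahn--Banach theorem. The proof uses no Poincar\'e inequality and applies to all integrable data.
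\end{abstract}

\maketitle

{\renewcommand\contentsname{Contents}
\setcounter{tocdepth}{2}
\tableofcontents}

\section{Introduction and Preliminaries}

In a metric random walk space $[X,d,m]$, each point $x$ carries a probability measure $m_x$, the law of one jump from $x$. Averaging $|u(y)-u(x)|$ over jumps defines a total variation, and the least gradient problem asks to minimize it when $u$ is prescribed outside a set $\Omega$. Weighted graphs and integrable convolution kernels on $\R^N$ are the basic examples.

\medskip

The Euclidean problem is tied to minimal surfaces through the work of Bombieri, De Giorgi and Giusti \cite{BdGG}, and its Euler--Lagrange equation was identified by Maz\'on, Rossi and Segura de Le\'on \cite{MRS}. The nonlocal equation was found for convolution kernels by Maz\'on, P\'erez-Llanos, Rossi and Toledo \cite{MPRT}, and for general metric random walk spaces by G\'orny and Maz\'on \cite[Theorem 2.8]{GM}.\footnote{Statement numbers in \cite{GM}, and our comments on that paper, refer to the arXiv version of December 2019.} The difficult implication is that a minimizer solves the equation, since one has to produce an antisymmetric field $g(x,y)$ which plays the role of $Du/|Du|$. The proof in \cite{GM}, adapted from \cite{MPRT}, solves the $p$-Laplace problem for each $p>1$, establishes a maximum principle, takes weak limits as $p\to1$, identifies the limit by a monotonicity argument, and transfers the resulting field to the given minimizer. Poincar\'e inequalities are assumed in order to carry out the first two steps. The same hypothesis appears in \cite{Gor}, and the limit $p\to1$ is also the method used for fractional kernels in \cite{BDLMV}.

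Our aim is to replace all these steps by one observation. If $u$ is a minimizer, then its nonlocal gradient has least $L^1$ norm in its coset modulo the gradients of functions vanishing outside $\Omega$. The Hahn--Banach theorem then gives a bounded function which norms the gradient of $u$ and annihilates that subspace. Its antisymmetric part is the field $g$. Since the subspace need not be closed, no Poincar\'e inequality is required.

The ingredients are classical. The Hahn--Banach step is the usual dual characterization of best approximations, see Singer \cite{Sin} and, for $L^1$, Kripke and Rivlin \cite{KR}; we prove it in place. On a finite graph it amounts to linear programming duality. Fenchel duality has been applied to local least gradient problems by Moradifam \cite{Mor}, and to nonlocal Cheeger problems by Brasco, Lindgren and Parini \cite{BLP} and by Bessas and Stefani \cite{BS}. In the present setting, the closest result is due to Maz\'on, Solera and Toledo \cite{MST1}, who describe by antisymmetric fields the subdifferential of the total variation in $L^2(X,\nu)$, with no Dirichlet condition. The easy implication, from the equation to minimality, is the calibration argument of \cite{MPRT,GM}; see also Cabr\'e \cite{Cab} and Pagliari \cite{Pag}, where it is also noted that calibrations can be antisymmetrized. What we contribute is the direct proof for the Dirichlet problem and the removal of the hypotheses. None of these works is used in the proof.

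The rest of this section fixes the notation. In Section \ref{sec:lgp} we prove the equivalence (Theorem \ref{thm:main}), and then deduce the accompanying results of \cite{GM} on existence and on functions of $m$-least gradient. In Section \ref{sec:poincare} we revisit an example of \cite{GM} which was meant to show that solutions can fail to exist without a Poincar\'e inequality, and we solve it explicitly.

\subsection{Metric Random Walk Spaces}

Throughout, $(X,d)$ is a Polish space and $m=(m_x)_{x\in X}$ is a measurable family of Borel probability measures on $X$. As in \cite[Section 2]{GM}, we fix a finite measure $\nu$ on $X$ which is {\it reversible}. This means that the measure
$$d(\nu\otimes m_x)(x,y):=dm_x(y)\,d\nu(x)$$
on $X\times X$ is unchanged by the swap $(x,y)\mapsto(y,x)$. Both of its marginals are then equal to $\nu$. In particular, modifications on $\nu$-null sets affect nothing below, and we take all sets and functions to be Borel. The metric plays no further role.

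\subsection{$m$-Total Variation and $m$-Perimeter}

We write $\nabla u(x,y):=u(y)-u(x)$ and
$$TV_m(u):=\frac12\int_{X\times X}|\nabla u|\,d(\nu\otimes m_x),\qquad P_m(A):=TV_m(\chi_A).$$
For $A\subset X$, the space $BV_m(A)$ consists of the measurable functions $u:A\to\R$ such that $\nabla u$ is $(\nu\otimes m_x)$-integrable on $A\times A$. It contains $L^1(A,\nu)$.

The multivalued sign is given by $\sign(r)=\{r/|r|\}$ for $r\ne0$ and $\sign(0)=[-1,1]$, and $\sign_0$ is its selection with $\sign_0(0)=0$. The truncation at height $k\geq 0$ is $T_k(r):=\max\{-k,\min\{r,k\}\}$.

\subsection{Tools from functional analysis}

The proof of Theorem \ref{thm:main} relies on two textbook facts \cite[Corollary 1.2 and Theorem 4.14]{Bre}. A linear functional of norm at most $1$ on a linear subspace of a normed space extends to the whole space with norm at most $1$. If $\mu$ is $\sigma$-finite, every linear functional of norm at most $1$ on $L^1(\mu)$ has the form $f\mapsto\int hf\,d\mu$ with $\|h\|_\infty\le1$.

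\section{Least Gradient Functions in Metric Random Walk Spaces}

Fix $\Omega\subset X$ with $0<\nu(\Omega)<\nu(X)$, and put
$$\partial_m\Omega:=\{x\in X\setminus\Omega\ :\ m_x(\Omega)>0\},\qquad \Omega_m:=\Omega\cup\partial_m\Omega.$$
Let $\mu$ be the restriction of $\nu\otimes m_x$ to $\Omega_m\times\Omega_m$, and let $\|\cdot\|_1$ be the norm of $L^1(\mu)$. The measure $\mu$ is symmetric and its marginals are at most $\nu$. Hence $\|\nabla v\|_1\le2\|v\|_{L^1(\Omega_m,\nu)}$ for every $v\in L^1(\Omega_m,\nu)$.

\subsection{Nonlocal least gradient problem}\label{sec:lgp}

Let $\psi\in L^1(\partial_m\Omega,\nu)$. For $u:\Omega\to\R$, let $u_\psi:\Omega_m\to\R$ be its extension by $\psi$; thus $u_0$ is the extension by zero. We consider the functional
$$\J_\psi(u):=\frac12\int_{\Omega_m}\int_{\Omega_m}|u_\psi(y)-u_\psi(x)|\,dm_x(y)\,d\nu(x)=\frac12\|\nabla u_\psi\|_1$$
on $L^1(\Omega,\nu)$, and the Dirichlet problem for the nonlocal $1$-Laplacian
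\begin{equation}\label{eq:dirichlet}
-\Delta_1^m u=0\quad\hbox{in }\Omega,\qquad u=\psi\quad\hbox{on }\partial_m\Omega.
\end{equation}
The notion of solution is that of \cite[Definition 2.6]{GM}.

\begin{definition}\label{def:solution}
A function $u\in BV_m(\Omega)$ is a {\it solution} of \eqref{eq:dirichlet} if there is $g\in L^\infty(\mu)$ with $\|g\|_\infty\le1$ such that
\begin{align}
&g(x,y)=-g(y,x)&&\hbox{for $\mu$-a.e. }(x,y),\label{eq:anti}\\
&g(x,y)\in\sign(u_\psi(y)-u_\psi(x))&&\hbox{for $\mu$-a.e. }(x,y),\label{eq:sign}\\
&\int_{\Omega_m}g(x,y)\,dm_x(y)=0&&\hbox{for $\nu$-a.e. }x\in\Omega.\label{eq:div}
\end{align}
\end{definition}

The following theorem is \cite[Theorem 2.8]{GM} with its hypotheses relaxed. There, $\psi$ and $\Omega$ are bounded, $\nu$ is ergodic, and the Poincar\'e inequality \eqref{eq:poincare} below is assumed for every $p>1$.

\begin{theorem}\label{thm:main}
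Let $\psi\in L^1(\partial_m\Omega,\nu)$. A function $u\in L^1(\Omega,\nu)$ is a solution of \eqref{eq:dirichlet} if and only if it minimizes $\J_\psi$.
\end{theorem}

\begin{proof}
Set
$$f:=\nabla u_\psi\in L^1(\mu),\qquad V:=\{\nabla w_0\ :\ w\in L^1(\Omega,\nu)\}\subset L^1(\mu).$$
Since $(u+w)_\psi=u_\psi+w_0$, the function $u$ minimizes $\J_\psi$ if and only if
\begin{equation}\label{eq:min}
\|f\|_1\le\|f+v\|_1\quad\hbox{for all }v\in V.
\end{equation}
Next, let $g$ be antisymmetric with $\|g\|_\infty\le1$. Swapping $x$ and $y$ in the term containing $w_0(y)$ gives
$$\int g\,\nabla w_0\,d\mu=-2\int_\Omega w(x)\left(\int_{\Omega_m}g(x,y)\,dm_x(y)\right)d\nu(x),$$
so \eqref{eq:div} says that $g$ annihilates $V$. As $gf\le|f|$, condition \eqref{eq:sign} says that $\int gf\,d\mu=\|f\|_1$. Hence $u$ is a solution if and only if some antisymmetric $g$ satisfies
\begin{equation}\label{eq:dual}
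\|g\|_\infty\le1,\qquad\int g\,(f+v)\,d\mu=\|f\|_1\quad\hbox{for all }v\in V.
\end{equation}

Clearly \eqref{eq:dual} implies \eqref{eq:min}. Conversely, assume \eqref{eq:min}. By homogeneity, $|t|\,\|f\|_1\le\|tf+v\|_1$ for all $t\in\R$ and $v\in V$. Therefore
$$tf+v\longmapsto t\,\|f\|_1$$
is a well-defined linear functional of norm at most $1$ on $\R f+V$. Extend it to $L^1(\mu)$ by the Hahn--Banach theorem. The extension is represented by a function $h\in L^\infty(\mu)$ which satisfies \eqref{eq:dual}. Since $\mu$ is symmetric and each $f+v$ is antisymmetric, the function $-h(y,x)$ satisfies \eqref{eq:dual} as well. So does the average
$$g(x,y):=\tfrac12\big(h(x,y)-h(y,x)\big),$$
which is antisymmetric.
\end{proof}

\begin{remark}
As in \cite{GM}, one field serves for all minimizers. Indeed, if $\tilde u$ is a second minimizer, then $\nabla\tilde u_\psi\in f+V$, and \eqref{eq:dual} gives $\int g\,\nabla\tilde u_\psi\,d\mu=\|f\|_1=\|\nabla\tilde u_\psi\|_1$. Note also that the proof is unchanged if $\nu$ is only $\sigma$-finite.
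\end{remark}

In \cite{GM}, existence of a solution is proved first and the equivalence is deduced from it. We can now go in the opposite direction and recover \cite[Theorem 2.10]{GM} from the direct method, again with no Poincar\'e inequality.

\begin{corollary}\label{cor:existence}
For every $\psi\in L^\infty(\partial_m\Omega,\nu)$, problem \eqref{eq:dirichlet} has a solution $u$ with $\|u\|_\infty\le\|\psi\|_\infty$.
\end{corollary}

\begin{proof}
Let $M:=\|\psi\|_\infty$. The set $\{u:|u|\le M\}$ is weakly compact in $L^2(\Omega,\nu)$. On this space $\J_\psi$ is convex and continuous, hence weakly lower semicontinuous, so it attains its minimum over that set at some $u$. For any $w\in L^1(\Omega,\nu)$ we have $(T_Mw)_\psi=T_M(w_\psi)$, and so $\J_\psi(u)\le\J_\psi(T_Mw)\le\J_\psi(w)$. By Theorem \ref{thm:main}, $u$ is a solution.
\end{proof}

It remains to allow competitors in $BV_m$, which need not be integrable. A function $u\in BV_m(X)$ is of {\it $m$-least gradient in $\Omega$} if $TV_m(u)\le TV_m(u+\varphi)$ for all $\varphi\in BV_m(X)$ which vanish a.e.\ outside $\Omega$. For the next statement only, we keep the standing assumption of \cite{GM} that $\nu$ is ergodic. We use it in the following form, whose equivalence with the usual definition is shown in \cite{MST0}:
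\begin{equation}\label{eq:ergodic}
P_m(A)>0\quad\hbox{whenever }0<\nu(A)<\nu(X).
\end{equation}
We obtain \cite[Theorem 2.11]{GM} without its Poincar\'e hypothesis.

\begin{corollary}\label{cor:equivalence}
Assume \eqref{eq:ergodic}. Let $\psi\in L^\infty(X\setminus\Omega,\nu)$, and let $u\in BV_m(X)$ be equal to $\psi$ outside $\Omega$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $u|_\Omega$ belongs to $L^1(\Omega,\nu)$ and minimizes $\J_\psi$;
\item[(ii)] $u|_\Omega$ is a solution of \eqref{eq:dirichlet};
\item[(iii)] $u$ is of $m$-least gradient in $\Omega$;
\item[(iv)] $\|\nabla u\|_1\le\|\nabla v\|_1$ for all $v\in BV_m(\Omega_m)$ with $v=\psi$ on $\partial_m\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
The set $(X\setminus\Omega_m)\times\Omega$ is $(\nu\otimes m_x)$-null by the definition of $\partial_m\Omega$, and so is its reflection. Thus, for $v$ equal to $\psi$ outside $\Omega$, we have $TV_m(v)=\frac12\|\nabla v\|_1+c$, where $c<\infty$ depends only on $\psi$. This shows that (iii) and (iv) are equivalent. By Theorem \ref{thm:main}, (i) implies (ii).

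(ii) implies (iv): Let $g$ be the field of $u$, let $v$ be as in (iv), and put $\varphi:=v-u$ on $\Omega_m$. Each $\nabla T_k\varphi$ lies in the space $V$ above, so $\int g\,\nabla T_k\varphi\,d\mu=0$. Since $|\nabla T_k\varphi|\le|\nabla\varphi|\in L^1(\mu)$, dominated convergence gives $\int g\,\nabla\varphi\,d\mu=0$. Hence
$$\|\nabla u\|_1=\int g\,\nabla u\,d\mu=\int g\,\nabla v\,d\mu\le\|\nabla v\|_1.$$

(iii) implies (i): In view of (iv), it suffices to show that $u$ is bounded. Let $M:=\|\psi\|_\infty$ and $z:=u-T_Mu$, so that $z=0$ a.e.\ outside $\Omega$. Both $T_M$ and $r\mapsto r-T_M(r)$ are nondecreasing, and therefore $TV_m(u)=TV_m(T_Mu)+TV_m(z)$. By (iii), $TV_m(z)=0$. The set $A:=\{z\ne0\}$ then has $P_m(A)=0$ and $\nu(A)\le\nu(\Omega)<\nu(X)$, so it is null by \eqref{eq:ergodic}.
\end{proof}

\subsection{Nonlocal Poincar\'e inequality}\label{sec:poincare}

The $p$-Poincar\'e inequality of \cite{GM} asks for $\lambda>0$ such that
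\begin{equation}\label{eq:poincare}
\lambda\int_\Omega|u|^p\,d\nu\le\int_\Omega\int_{\Omega_m}|u_\psi(y)-u(x)|^p\,dm_x(y)\,d\nu(x)+\int_{\partial_m\Omega}|\psi|^p\,d\nu
\end{equation}
for all $u\in L^p(\Omega,\nu)$ and $\psi\in L^p(\partial_m\Omega,\nu)$. It is asserted in \cite[Example 2.24]{GM} that, on a certain graph where \eqref{eq:poincare} fails, problem \eqref{eq:dirichlet} has no solution for nonconstant data. This conflicts with Corollary \ref{cor:existence}. We settle the matter by writing down a solution, independently of the results above.

\begin{example}
The graph is a ladder with vertices $n$ and $\overline n$, for $n\ge2$. The edges $\{n,n+1\}$ and $\{\overline n,\overline{n+1}\}$ have weight $a_n$, and the edge $\{n,\overline n\}$ has weight $b_n$, where
$$a_{3k}=a_{3k+2}=2^{-k},\qquad a_{3k+1}=4^{-k},\qquad b_n=8^{-\lfloor n/3\rfloor}.$$
The measure $\nu$ is the weighted degree, and $m_x$ selects an edge at $x$ with probability proportional to its weight. The domain is $\Omega=\{n:n\ge2\}$, so $\partial_m\Omega=\{\overline n:n\ge2\}$.

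Let $\psi\in L^1(\partial_m\Omega,\nu)$ be arbitrary. We claim that the constant $u\equiv\psi(\overline2)$ is a solution. Put
$$s_n:=\sign_0\big(\psi(\overline n)-\psi(\overline2)\big),\qquad F_n:=\sum_{j>n}b_js_j,$$
and let $g$ be the antisymmetric function on the edges given by
\begin{gather*}
g(n,n+1)=\frac{F_n}{a_n},\qquad g(2,\overline2)=-F_2,\qquad g(n,\overline n)=s_n\quad(n\ge3),\\
g(\overline n,\overline{n+1})=\sign_0\big(\psi(\overline{n+1})-\psi(\overline n)\big).
\end{gather*}
For $n=3k$, $3k+1$ and $3k+2$, the sum $\sum_{j>n}b_j$ equals $\frac{17}{7}8^{-k}$, $\frac{10}{7}8^{-k}$ and $\frac37 8^{-k}$ respectively. For every $n\ge2$ this is at most $a_n$, and $a_2=1$, so $|g|\le1$. Condition \eqref{eq:sign} holds because $\nabla u_\psi$ vanishes on the edges $\{n,n+1\}$ and $\{2,\overline2\}$. Condition \eqref{eq:div} reads $F_2-F_2=0$ at the vertex $2$, and $F_n-F_{n-1}+b_ns_n=0$ at each vertex $n\ge3$. This proves the claim.

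The argument of \cite{GM} breaks down at its last step. With $\gamma_k:=g(3k+2,3k+3)$ and $\sigma_k:=\sum_{n=3k}^{3k+2}g(n,\overline n)$, it derives the correct recurrence $\gamma_k=2\gamma_{k-1}-4^{-k}\sigma_k$ and infers that $\gamma_k$ must vanish in order to stay bounded. However, iteration also amplifies the terms $4^{-j}\sigma_j$:
$$\gamma_{k+N}=2^N\bigg(\gamma_k-\sum_{j=k+1}^{k+N}2^{k-j}4^{-j}\sigma_j\bigg).$$
Boundedness therefore forces $\gamma_k=\sum_{j>k}2^{k-j}4^{-j}\sigma_j$, which need not be zero and is the value taken by the field above.
\end{example}

\end{document}
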